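\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\newtheorem*{main}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\begin{document}

\title[One Ising vector suffices]{One Ising vector suffices:
a short proof that $\Aut V^\natural$ is finite and simple}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the automorphism group of the moonshine vertex operator algebra
is finite and simple, without constructing triality and without the
representation theory of orbifolds. An elementary argument reduces both claims
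to two facts about the canonical involution $z$: the structure of its
centralizer, and the existence of one other conjugate of $z$ commuting with
$z$. The first follows from comparing two traces. The second follows from one
explicit Ising vector.
\end{abstract}

\maketitle

\section{Introduction}

Let $V=V^\natural=V^+\oplus V^-$ be the moonshine vertex operator algebra over
$\C$, with its untwisted part $V^+$ and twisted part $V^-$. Let $z$ be the
automorphism acting as $\pm1$ on $V^\pm$.

\begin{main}
The group $G$ of all automorphisms of the vertex operator algebra $V$ is finite
and simple.
\end{main}

\subsection*{Previous proofs}
The theorem is due to Frenkel, Lepowsky and Meurman \cite{FLM}. Their proof
rests on the construction of the Monster by Griess \cite{Gr}, which was
simplified by Tits \cite{Ti} and Conway \cite{Co85}. In these works much of the
labour lies in writing down a ``triality'' map, which does not commute with $z$,
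and checking that it is an automorphism. Miyamoto \cite{Mi04} gave a proof
through Virasoro frames; see also \cite{Sh,GL}.

The simplest complete proof we know of is Carnahan's \cite{Ca}. It obtains
triality from the theory of holomorphic orbifolds and then shortens the group
theory of Tits. For finiteness alone there are also Conway's rigidity argument
for idempotents \cite[\S13]{Co85} (see also \cite{HS,PR}) and a recent general
theorem of Han \cite{Ha}. Neither gives simplicity, and we use neither.

\subsection*{What is new}
Our contribution is a shorter route, based on two observations.
\begin{enumerate}
\item Once $C=C_G(z)$ is known to be $Q.Co_1$ with $Q=2^{1+24}$, finiteness and
simplicity both follow from the existence of \emph{one} conjugate $y\neq z$ of
$z$ in $C$ (Proposition~\ref{group}). We need not know where $y$ lies in $C$,
whether $yz$ is conjugate to $z$, or how the conjugating element acts on $Q$.
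\item This weak statement follows from a one-page calculation with the
multiplication table of $V_2$, together with Miyamoto's general theorem on Ising
vectors (Lemma~\ref{ising}).
\end{enumerate}
The table shows what is removed.

\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{0.19\textwidth}|p{0.47\textwidth}|p{0.23\textwidth}}
Step & In \cite{Ca} & Here\\ \hline
Finding $C$ & Automorphism groups of lattice vertex algebras, the list of
irreducible $V^+$-modules, simple current extensions & Two traces and linear
algebra\\
Leaving $C$ & The vertex algebra of a second Niemeier lattice, and holomorphic
orbifold theory (regularity of fixed points, modular tensor categories) & One
Ising vector and Miyamoto's theorem\\
Conjugacy used & A four-group of conjugates of $z$, and an element of $Q$
conjugated into $C\setminus Q$ by a Golay code calculation & One conjugate of
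$z$
\end{tabular}
\end{center}

In exchange we use the explicit product and the positive definite form that come
with the construction of $V$. As in \cite{Ca}, the existence of $V$ and the
simplicity of $Co_1$ rest on earlier work. We assume no upper bound on $C$, and
no automorphism outside $C$.

Several ideas are borrowed. Steps 2--4 of Proposition~\ref{group} adapt the
arguments of \cite{Ti,Ca} to our weaker hypothesis. The determination of $C$
inside the Griess algebra goes back to \cite{Ti} and \cite[\S13]{Co85}, so we
claim no novelty for Lemma~\ref{cent}, although we prove it in full. The idea of
obtaining extra automorphisms of $V$ from Ising vectors is Miyamoto's
\cite{Mi96}. Our Ising vector is modelled on a triality image of one of Conway's
axes.

\section{The group theory}

\begin{prop}\label{group}
Let $H$ be a complex linear algebraic group, $z\in H$ an involution, and
$C=C_H(z)$. Assume:
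\begin{enumerate}
\item[(a)] $C$ is finite and has an extraspecial normal subgroup $Q$, with
centre $\gen z$ and order at least $32$, such that $C/Q$ is simple and acts
faithfully and irreducibly on $Q/\gen z$;
\item[(b)] $C$ contains a conjugate $y=gzg^{-1}\neq z$, where $g\in H$.
\end{enumerate}
Then $H$ is finite and simple.
\end{prop}

\begin{proof}
By (a), an element of $C$ acting trivially on $Q/\gen z$ lies in $Q$. In
particular $C_H(Q)=\gen z$.

\emph{Step 1: a normal subgroup $N$ of $H$ with $K=N\cap C\neq1$ contains $C$.}
If $K\cap Q=1$, then $K$ centralizes $Q$ and so lies in $Q$, which is absurd.
Thus $K\cap Q$ is a nontrivial normal subgroup of $Q$, and contains $z$. Hence
$y\in K$. If $K\cap Q=\gen z$, then $K$ acts trivially on $Q/\gen z$, so
$K=\gen z$, contradicting $y\in K$. By irreducibility $Q\le K$, and so $K=Q$ or
$K=C$.

Suppose $K=Q$. Then $y\in Q$ and $C_Q(y)\le C_N(y)=gQg^{-1}$. The group $C_Q(y)$
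is nonabelian, since a hyperplane in a symplectic space of dimension at least $4$
is not totally isotropic. Taking commutator subgroups gives $\gen z\le\gen y$, a
contradiction.

\emph{Step 2: $H$ is finite.}
Since $C$ is finite, $\Ad z$ fixes no nonzero vector of the Lie algebra of $H$.
So $\Ad z=-1=\Ad y$, and $\ker\Ad$ contains the nontrivial element $yz$ of $C$.
By Step~1 it contains $z$. Hence the Lie algebra is zero.

\emph{Step 3: a normal subgroup $N$ with $N\cap C=1$ is trivial.}
The map $n\mapsto n^{-1}znz$ of $N$ to itself is injective, hence surjective. So
$z$ inverts every element of $N$, and so does its conjugate $y$. Thus the normal
subgroup $C_H(N)$ contains $yz$. By Step~1 it contains $z$, whence $N=N\cap C=1$.

\emph{Step 4: a normal subgroup $N$ containing $C$ is $H$.}
Let $P$ be a Sylow $2$-subgroup of $N$ containing $Q$. Then
$1\ne Z(P)\le C_H(Q)=\gen z$, so $N_H(P)\le C\le N$. The Frattini argument gives
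$H=N\,N_H(P)=N$.
\end{proof}

\section{The inputs}\label{inputs}

\subsection*{The Leech lattice}
See \cite{Co69} and \cite[Chapter 10]{CS}. The Leech lattice $\Lambda$ is even
and unimodular of rank $24$, and is spanned by its minimal vectors, which have
norm $4$. Minimal vectors congruent modulo $2\Lambda$ are equal up to sign. In a
suitable orthonormal basis $h_1,\dots,h_{24}$ of $\fh_\R=\R\otimes\Lambda$, the
lattice contains
\[
\alpha_{ij}^\pm=\sqrt2\,(h_i\pm h_j)\quad(i\ne j),\qquad
\lambda=\tfrac1{\sqrt8}(-3,1,\dots,1).
\]
The group $Co_1=O(\Lambda)/\{\pm1\}$ is simple. Its orbits on the nonzero
elements of $\Lambda/2\Lambda$ have sizes $98280$, $8386560$ and $8292375$. No
nonempty proper subsum of these has the form $2^k-1$, so the action on
$\Lambda/2\Lambda$ is irreducible, and by simplicity it is faithful.

\subsection*{The construction of $V$}
Put $\fh=\C\otimes\Lambda$. Let $Q$ be the extraspecial group with centre
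$\gen z$ and $Q/\gen z=\Lambda/2\Lambda$ in which elements $x,x'$ lying over
$\alpha,\alpha'$ satisfy $x^2=z^{(\alpha,\alpha)/2}$ and
$[x,x']=z^{(\alpha,\alpha')}$. Its faithful irreducible module $T$ has dimension
$2^{12}$, and is the complexification of a Euclidean space $T_\R$ on which $Q$
acts orthogonally. On $T$, the element $z$ acts as $-1$ and noncentral elements
have trace $0$. Let $X$ be the set of $x\in Q$ lying over a minimal vector. That
vector, defined up to sign, is written $\alpha_x$. The set $X$ generates $Q$.

We use the following parts of the construction in \cite[Chapters 8--10, 12]{FLM}.
The appendix recalls why they do not depend on triality.

\medskip\noindent\textbf{(V1)}
$V_0=\C\one$, $V_1=0$, and $V$ is generated by $B=V_2$. The space $B$ has a
commutative product $a\cdot b=a_{(1)}b$ and a symmetric form
$(a,b)\one=a_{(3)}b$, with $(a\cdot b,c)=(a,b\cdot c)$. We write $R_a$ for
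multiplication by $a$.

\medskip\noindent\textbf{(V2)}
There are orthogonal decompositions
\[
B=B^+\oplus B^-,\qquad B^+=S\oplus\bigoplus_{x\in X/\gen z}\C v_x,\qquad
B^-=\fh\otimes T,
\]
where $B^\pm=B\cap V^\pm$ and $v_{zx}=-v_x$. Here $S$ is the space of symmetric
$24\times24$ matrices: $A$ stands for $\frac12\sum A_{ij}h_i(-1)h_j(-1)\one$, and
the identity matrix $I$ is the conformal vector. The form is given by
$(A,A')=\frac12\tr AA'$, $(v_x,v_x)=2$, and the tensor product form on $B^-$.
With $\alpha=\alpha_x$, the products are
\begin{gather}
A\cdot A'=AA'+A'A,\qquad A\cdot v_x=\tfrac12(\alpha,A\alpha)\,v_x,\qquad
v_x\cdot v_x=2\alpha\alpha^\top,\label{p1}\\
v_x\cdot v_{x'}=
\begin{cases}v_{xx'}&\text{if }(\alpha_x,\alpha_{x'})=\pm2,\\
0&\text{if }(\alpha_x,\alpha_{x'})\in\{0,\pm1\},\end{cases}\label{p2}\\
R_A|_{B^-}=\left(\tfrac12A+\tfrac1{16}(\tr A)I\right)\otimes1,\qquad
R_{v_x}|_{B^-}=\tfrac18\left(I-2\alpha\alpha^\top\right)\otimes x.\label{p3}
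\end{gather}
The product $B^-\times B^-\to B^+$ is determined by invariance of the form.

\medskip\noindent\textbf{(V3)}
$Q$ is a subgroup of $G$. An element $q$ lying over $\beta$ fixes $S$ pointwise,
multiplies $v_x$ by $(-1)^{(\beta,\alpha_x)}$, and acts on $B^-$ as $1\otimes q$.
Each $\gamma\in O(\Lambda)$ lifts to an element of $G$ that commutes with $z$ and
acts on $S$ by $A\mapsto\gamma A\gamma^{-1}$.

\medskip\noindent\textbf{(V4)}
$V$ has a real form on which the invariant bilinear form is positive definite.
Its weight two part $B_\R$ is spanned by the real symmetric matrices, the $v_x$,
and $\fh_\R\otimes T_\R$.

\subsection*{Miyamoto's theorem}
Call $e\in B_\R$ an \emph{Ising vector} if $e\cdot e=2e$ and $(e,e)=\frac14$. The
following holds in any vertex operator algebra with $V_0=\C\one$, $V_1=0$ and a
positive definite real form. It is a consequence of the fusion rules of the Ising
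model \cite{Mi96}.

\medskip\noindent\textbf{(M)}
An Ising vector $e$ generates the simple Virasoro vertex operator algebra
$L(\frac12,0)$. Under it, $V$ is a direct sum of modules $L(\frac12,h)$ with
$h\in\{0,\frac12,\frac1{16}\}$. The map $\tau_e=\exp(16\pi i\,e_{(1)})$, which is
$-1$ on the summands with $h=\frac1{16}$ and $+1$ on the others, is an
automorphism of $V$.

\medskip
Let $\Gamma$ be the group of linear automorphisms of $B$ preserving the product
and the form. It is a linear algebraic group, and it fixes $I$ because $I/2$ is
the identity element of $B$. By (V1), restriction to $B$ embeds $G$ in $\Gamma$.

\section{The centralizer}

\begin{lem}\label{cent}
The group $C=C_\Gamma(z)$ lies in $G$. It has $Q$ as a normal subgroup, and
$C/Q\cong Co_1$ acts on $Q/\gen z=\Lambda/2\Lambda$ in the natural way.
\end{lem}

\begin{proof}
Let $g\in C$. It preserves $B^+$ and $B^-$, and hence the form
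$\kappa(a,b)=\tr(R_aR_b|_{B^-})$ on $B^+$. Noncentral elements of $Q$ have trace
$0$ on $T$, so by \eqref{p3} the space $S$ and the lines $\C v_x$ are mutually
orthogonal for $\kappa$. For traceless $A,A'\in S$, \eqref{p3} gives
\[
\kappa(A,A')=2^{12}\cdot\tfrac14\tr AA'=2048\,(A,A'),\qquad
\kappa(v_x,v_x)=2^{12}\cdot\tfrac{23+7^2}{64}=2304\,(v_x,v_x).
\]
So the traceless matrices form the radical of $\kappa-2048(\ ,\ )$ on
$B^+\cap I^\perp$. Therefore $gS=S$.

It follows that $g|_{B^-}$ normalizes the algebra $\End(\fh)\otimes1$ generated
by the $R_A|_{B^-}$. Automorphisms of a matrix algebra are inner, so
$g|_{B^-}=\gamma\otimes\delta$. Since $g$ is orthogonal, we can rescale so that
$\gamma$ and $\delta$ are orthogonal; this fixes them up to a common sign. The
identity $R_{gA}=gR_Ag^{-1}$ gives $gA=\gamma A\gamma^{-1}$.

The lines $\C v_x$ are the joint eigenspaces of the $R_A$ on $B^+\cap S^\perp$,
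and the eigenvalue $A\mapsto\frac12(\alpha,A\alpha)$ determines $\pm\alpha$.
Hence $\gamma$ permutes the minimal vectors, and $g$ sends the line of
$\pm\alpha$ to the line of $\pm\gamma\alpha$. So $g\mapsto\pm\gamma$ is a
homomorphism $C\to Co_1$. By (V3), its kernel contains $Q$ and its restriction to
$C\cap G$ is onto.

Suppose $\gamma=1$. Then $g$ fixes $S$ pointwise and $gv_x=\epsilon_xv_x$ with
$\epsilon_x=\pm1$. By \eqref{p3}, $\delta x\delta^{-1}=\epsilon_xx$ on $T$. Thus
$\delta$ induces an automorphism of $Q$ that is trivial on $Q/\gen z$. Such an
automorphism is inner, because the commutator form is nondegenerate. After
multiplying $g$ by an element of $Q$, we may assume that $\delta$ commutes with
$Q$. Then every $\epsilon_x=1$, and $\delta=\pm1$ by Schur's lemma, so
$g\in\gen z$.

Hence the kernel is $Q$, and $C\le G$. The action of $C$ on $Q/\gen z$ is the
natural one, as one sees from the signs by which $Q$ acts on the lines $\C v_x$.
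\end{proof}

\section{One Ising vector}

\begin{lem}\label{ising}
Some $G$-conjugate $y\ne z$ of $z$ commutes with $z$.
\end{lem}

The subalgebra $S\oplus\C v_x$, with $\alpha_x=\lambda$, contains the familiar
Ising vectors $\frac18\lambda\lambda^\top\pm\frac14v_x$ of \cite{DMZ}. We build a
second copy of this subalgebra, in which a \emph{twisted} vector plays the role
of $v_x$.

\begin{proof}
Use the basis $D_i=h_ih_i^\top$, $E_{ij}=h_ih_j^\top+h_jh_i^\top$ of $S$.
Different index letters denote different indices.

\emph{Step 1: a second copy of $S$.}
The $\alpha_{ij}^\pm$ have even inner products, so the elements of $X$ over them
are commuting involutions. Choose a common unit eigenvector $t\in T_\R$. Of the
two elements over $\alpha_{ij}^\pm$, let $x_{ij}^\pm$ be the one that fixes $t$.
Write $v_{ij}^\pm$ for the corresponding vector $v_x$, and put
$F_{ij}=\frac12(v_{ij}^++v_{ij}^-)=F_{ji}$.

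For signs $\epsilon,\eta$ we have
$x_{ij}^\epsilon x_{jk}^\eta=x_{ik}^{-\epsilon\eta}$, since both sides fix $t$
and have the same image in $\Lambda/2\Lambda$. Hence \eqref{p1} and \eqref{p2}
give
\[
F_{ij}\cdot F_{ij}=2(D_i+D_j),\quad F_{ij}\cdot F_{jk}=F_{ik},\quad
D_i\cdot F_{ij}=F_{ij},\quad D_k\cdot F_{ij}=F_{ij}\cdot F_{kl}=0.
\]
The $E_{ij}$ obey the same rules, and $(F_{ij},F_{ij})=1=(E_{ij},E_{ij})$. So
\[
\varphi\colon S\to B^+,\qquad D_i\mapsto D_i,\quad E_{ij}\mapsto F_{ij},
\]
is an isometric algebra homomorphism.

Let $t'=qt$, where $q\in Q$ lies over $\lambda$. Since $(\lambda,\alpha_{ij}^+)$
is odd and $(\lambda,\alpha_{ij}^-)$ is even, $x_{ij}^\pm t'=\mp t'$. By
\eqref{p3}, $v_{ij}^\pm$ acts on $B^-$ as
$\bigl(\frac18I-\frac12(D_i+D_j\pm E_{ij})\bigr)\otimes x_{ij}^\pm$. Therefore,
for $h\in\fh$,
\begin{equation}\label{F}
F_{ij}\cdot(h\otimes t)=\bigl(\tfrac18I-\tfrac12(D_i+D_j)\bigr)h\otimes t,\qquad
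F_{ij}\cdot(h\otimes t')=\tfrac12E_{ij}h\otimes t'.
\end{equation}

\emph{Step 2: the twisted vector.}
Put $w=h_1\otimes t$. By \eqref{p3}, $D_i$ multiplies $w$ by $\frac9{16}$ if
$i=1$ and by $\frac1{16}$ otherwise. By \eqref{F}, $F_{ij}$ multiplies $w$ by
$-\frac38$ if $1\in\{i,j\}$ and by $\frac18$ otherwise. These numbers are
$\frac12\lambda_i^2$ and $\lambda_i\lambda_j$, so
\begin{equation}\label{Aw}
\varphi(A)\cdot w=\tfrac12(\lambda,A\lambda)\,w\qquad(A\in S).
\end{equation}
We claim that
\begin{equation}\label{ww}
w\cdot w=\varphi(\lambda\lambda^\top).
\end{equation}
Both sides lie in $B^+$. By \eqref{Aw}, both have inner product
$\frac12(\lambda,A\lambda)$ with $\varphi(A)$. It remains to show that
$(w\cdot w,b)=(w,b\cdot w)$ vanishes for $b\in B^+\cap\varphi(S)^\perp$. This
space is spanned by the $E_{ij}$, the $v_{ij}^+-v_{ij}^-$, and the $v_x$ with
$\alpha_x$ not of the form $\sqrt2(\pm h_i\pm h_j)$.

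In the first two cases $b\cdot w$ is a multiple of $E_{ij}h_1\otimes t$, which is
orthogonal to $w$. In the last case, some $(\alpha_x,\alpha_{ij}^\pm)$ is odd.
Otherwise the $24$ numbers $m_i=\sqrt2(\alpha_x,h_i)$ would be integers of equal
parity with $\sum m_i^2=8$; two would then be $\pm2$ and the rest $0$, which is
the excluded form. So $x$ anticommutes on $T$ with an orthogonal operator
$x_{ij}^\pm$ fixing $t$. This forces $(t,xt)=0$, and $(w,v_x\cdot w)=0$ by
\eqref{p3}. This proves \eqref{ww}.

\emph{Step 3: the involution.}
Put $u=\varphi(\frac14\lambda\lambda^\top)$. The matrix
$\frac14\lambda\lambda^\top$ is a projection of rank one. With \eqref{Aw} and
\eqref{ww} this gives
\[
u\cdot u=2u,\quad u\cdot w=2w,\quad w\cdot w=4u,\qquad
(u,u)=\tfrac12,\quad (u,w)=0,\quad (w,w)=1.
\]
It follows that
\[
e=\tfrac12u+\tfrac1{\sqrt8}w\qquad\text{and}\qquad
f=ze=\tfrac12u-\tfrac1{\sqrt8}w
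\]
are Ising vectors with $e\cdot f=0$. Thus $f$ has weight $0$ for the Virasoro
algebra of $e$. By (M) it is the vacuum vector of a copy of $L(\frac12,0)$, so
$e_{(0)}f=0$. The commutator formula gives
$[e_{(1)},f_{(1)}]=(e_{(0)}f)_{(2)}+(e_{(1)}f)_{(1)}=0$, whence
\[
\tau_e\tau_f=\exp(16\pi i\,u_{(1)}).
\]
This automorphism commutes with $z$, because $zu=u$. To see that it is
nontrivial, note that by \eqref{p3} and \eqref{F}, $\varphi(A)$ acts on
$\fh\otimes t'$ exactly as $A$ does. So $u$ multiplies $\lambda\otimes t'$ by
$\frac12+\frac1{16}=\frac9{16}$, and $\tau_e\tau_f$ negates this vector.

Since $z\tau_ez=\tau_f$, the conjugate $y=\tau_ez\tau_e^{-1}=\tau_e\tau_f\,z$
commutes with $z$ and differs from it.
\end{proof}

\section{Proof of the theorem}

By Lemmas~\ref{cent} and~\ref{ising} and the facts on $Co_1$ in
\S\ref{inputs}, the algebraic group $\Gamma$ satisfies the hypotheses of
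Proposition~\ref{group}. So $\Gamma$ is finite and simple. Its subgroup $G$ is
therefore finite, and in particular algebraic. By the same two lemmas,
$C_G(z)=C$ and $G$ also satisfies the hypotheses. So $G$ is simple. \qed

\medskip
The argument also recovers the following known fact.

\begin{cor}
$G=\Gamma$, and this group is generated by the involutions $\tau_e$.
\end{cor}

\begin{proof}
The finite group $\Gamma$ is stable under complex conjugation with respect to
$B_\R$. For $g\in\Gamma$, the element $\bar g^{-1}g=g^*g$ is positive definite
and of finite order, so $g=\bar g$. Thus $\Gamma$ permutes the Ising vectors.
Since $\tau_e|_B=\exp(16\pi iR_e)$, the $\tau_e$ generate a normal subgroup of
$\Gamma$. It is nontrivial and lies in $G$, and $\Gamma$ is simple.
\end{proof}

\appendix
\section{The inputs do not conceal triality}

The facts (V1)--(V4) are standard, and a reader who accepts them may skip this
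appendix. We include it because \cite{FLM} develops them alongside triality.
Proofs that $V$ is a vertex operator algebra which do not use triality are given
in \cite{DGM,Hu}. The form in (V4) comes from the usual positive definite forms
on the Fock spaces; see also \cite{DL}.

\subsection*{The products}
Formulas \eqref{p1} and \eqref{p2} are the usual lattice formulas, with
$v_x=\pm(e^\alpha+e^{-\alpha})$. In the twisted sector, $h\otimes t$ stands for
$h(-\frac12)\otimes t$. For a unit vector $h$, the weight-preserving mode of
$\frac12h(-1)^2\one$ is $\frac1{16}+\sum_{n>0}h(-n)h(n)$. The weight-preserving
mode of each of the two terms of $v_x$ acts on $B^-$ as
$2^{-4}\bigl(1-4\alpha(-\frac12)\alpha(\frac12)\bigr)\otimes x$. This is
\eqref{p3}.

\subsection*{The visible symmetries}
An isometry of $\Lambda$ lifts to the double cover $\hat\Lambda$. The lift
induces automorphisms of $V^+$ and of $Q$, and the latter is implemented by an
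orthogonal map of $T$, since $T$ is unique. We obtain an isometry of $V$ that
respects the vertex operators of $V^+$. Elements of $Q$ give such isometries
directly. Any such isometry is an automorphism, because the remaining vertex
operators are determined by skew-symmetry and invariance of the form.

\subsection*{Generation by $B$}
Let $U=U^+\oplus U^-$ be the subalgebra generated by $B$, and let $h,k\in\fh$ be
orthonormal. Apply the $0$-th modes of $h(-1)^2\one$ and $k(-1)^2\one$ repeatedly
to $h(-1)k(-1)\one$. This shows that $h(-m)k(-n)\one\in U$ for all $m,n\geq1$.
The modes of these vectors span the operators $\sum_{p+q=r}P(p,q)h(p)k(q)$ with
$P$ a polynomial. Only finitely many terms act nontrivially on a given vector, so
by interpolation $U^\pm$ is stable under each $h(p)k(q)$. On a given vector,
$h(p)k(r)\,k(-r)h(q)=r\,h(p)h(q)$ for large $r$. Hence $U^\pm$ is stable under
every product of two Heisenberg operators.

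It follows that $U$ contains $V^-$ and the even part of the Heisenberg algebra
$M(1)$. The spaces $V^+[\alpha]=V^+\cap(M(1)e^\alpha+M(1)e^{-\alpha})$ are the
joint eigenspaces of the $h_i(0)h_j(0)$, $1\le i,j\le24$. For $\alpha\neq0$,
projection identifies $V^+[\alpha]$ with the irreducible Heisenberg module
$M(1)e^\alpha$, on which $h(p)\alpha(0)$ acts as $(\alpha,\alpha)h(p)$. So $U^+$
is a sum of spaces $V^+[\alpha]$. The set of $\alpha$ that occur contains the
minimal vectors, and it is closed under addition because the vertex operator of
$e^\alpha$ does not kill $e^\beta$. It is therefore $\Lambda$, and $U=V$.

\end{document}
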